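\documentclass[12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\ba{\mathbf{a}}
\def\be{\mathbf{e}}
\def\br{\mathbf{r}}
\def\bv{\mathbf{v}}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Exp}{Exp}

\title[Fields generated by points on hypersurfaces]{A short count of the fields generated by points on irreducible hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be an irreducible hypersurface of degree $d$ over $\Q$. Beneish and Granville proved that, for each large multiple $D$ of the index of $C$, the non-singular points of $C$ generate $\gg X^{1/(2d^2)-\epsilon}$ fields of degree $D$ and discriminant at most $X$. We give a short proof which also raises the exponent to $\frac12-\epsilon$. Beyond basic algebra and algebraic number theory, it uses only Hilbert's irreducibility theorem.
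\end{abstract}
\maketitle

\section{Introduction}

Two basic questions about the algebraic points on a variety are which degrees they have, and how many fields of each degree they generate. In this note we treat both questions for hypersurfaces by intersecting two plane curves.

Let $C$ be the projective hypersurface $f(x_1,\dots,x_m)=0$, where $m\geq 3$ and $f$ is a form of degree $d$ with integer coefficients that is irreducible over $\Q$. We use the notation of Beneish and Granville \cite{BG}. Thus $\mathcal F(C)$ consists of the fields of definition $\Q(P)$ of the non-singular algebraic points $P$ of $C$, and the \emph{index} $G(C)$ is the greatest common divisor of their degrees. We write $D(C)^{\rm inf}$ for the set of degrees attained by infinitely many fields in $\mathcal F(C)$. The following is \cite[Theorem 1.1]{BG}.

\begin{Theorem}\label{thm: degrees}
We have $D(C)^{\rm inf}=G(C)\Z_{\geq 1}\setminus\mathcal E(C)$ for some finite set $\mathcal E(C)$.
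\end{Theorem}

Earlier, Clark, Milosevic and Pollack \cite[Theorem 2.4]{CMP} had used the Riemann--Roch theorem to show that a smooth, projective, geometrically integral variety of positive dimension has points of every large degree divisible by its index.

\subsection{Quantitative results}
Let $N_{C,D}(X)$ count the fields $K\in\mathcal F(C)$, up to isomorphism, with $[K:\Q]=D$ and $|\disc K|\leq X$. We deduce Theorem \ref{thm: degrees} from the following estimate.

\begin{Theorem}\label{thm: count}
There is a constant $c=c(C)>0$ such that, for every sufficiently large multiple $D$ of $G(C)$ and all sufficiently large $X$,
\[
N_{C,D}(X)\gg_{C,D} X^{\frac12-\frac cD}.
\]
\end{Theorem}

This contains the main estimate of Beneish and Granville \cite[Theorem 1.2]{BG}, whose exponent is $\frac1{2d^2}-\epsilon$. They also give a refined exponent in terms of a constant $\Exp(C)$, defined through the Newton polytope of $f$. We recall the definition in section \ref{sec: Exp} and check that $\Exp(C)\leq 1$, so that we recover their refinement \cite[Theorem 2.1]{BG} as well.

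\begin{Corollary}\label{cor: BG}
Given $\epsilon>0$, both of the bounds
\[
N_{C,D}(X)\gg X^{\frac1{2d^2}-\epsilon}\qquad\text{and}\qquad N_{C,D}(X)\gg X^{\frac12\Exp(C)-\epsilon}
\]
hold for every sufficiently large multiple $D$ of $G(C)$ and all sufficiently large $X$.
\end{Corollary}

For elliptic curves, Lemke Oliver and Thorne \cite{LT} obtained an exponent that tends to $\frac14$ as $D\to\infty$. They also control the Galois group and the root number, which we do not. Hyperelliptic and superelliptic curves are treated in \cite{Ke} and \cite{BK}.

\subsection*{Strategy and organization}
In section \ref{sec: curve} we replace $C$ by a single plane curve
\[
F(x,y)=y^d+\text{terms of lower weight},
\]
for a suitable weighting of $x$ and $y$. In section \ref{sec: points} we intersect it with the curves
\[
s(x,y)=x^n+\text{terms of lower weight}
\]
that pass through $dn-D$ prescribed points, counted with multiplicity. The other $D$ intersection points usually form one Galois orbit. In section \ref{sec: fields} we count the resulting fields. The shape of the two equations shows that each field is spanned by the monomials $x^iy^j$ with $i<n$ and $j<d$. This one observation gives both the degree of the field and a bound for its discriminant.

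The proof in \cite{BG} instead substitutes polynomials in $t$ for the variables of $f$. It then needs to select coprime degrees using the Newton polytope and a sieve bound, to arrange that the substituted polynomials are themselves irreducible, and to control how often two substitutions have the same value. None of these steps arises here, since the coordinate $x$ generates the field and each point comes from only one $s$. We also need neither the Riemann--Roch theorem nor Bertini's theorem.

Several ingredients are borrowed. From \cite[section 5]{BG} we take the device of forcing a known factor by Hensel's lemma and the Chinese Remainder Theorem, and of using non-singularity to show that the cofactor is irreducible. Our family of curves $s$ is an explicit substitute for a Riemann--Roch space, as used in \cite{CMP}, and generalizes the families in \cite{LT,Ke}. Choosing coefficients in a weighted box, and bounding repetitions of a field by counting its small integers, is the method of Ellenberg and Venkatesh \cite{EV}, adapted to curves in \cite{LT,Ke}. Bounding a discriminant by a basis of monomials goes back at least to Silverman \cite{Si}; see \cite{ST} for related bounds on curves. Our gain in the exponent comes from using all the powers $1,y,\dots,y^{d-1}$, both in $s$ and in the basis. Each use gains a factor of $d$.

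\section{Reducing to a plane curve}\label{sec: curve}

We use Hilbert's theorem in the following form.

\begin{Lemma}[Hilbert's Irreducibility Theorem]\label{lem: HIT}
Let $\Phi\in\Q[a_1,\dots,a_N,x]$ be irreducible and of positive degree in $x$. If $B_1,\dots,B_N$ are sufficiently large, then $\Phi(\ba,x)$ is irreducible in $\Q[x]$ for $\gg_\Phi B_1\cdots B_N$ of the vectors $\ba\in\Z^N$ with each $|a_\ell|\leq B_\ell$.
\end{Lemma}

Indeed, Schinzel \cite[Theorem 1]{Sc} showed that the $\ba$ for which $\Phi(\ba,x)$ is irreducible include a product of $N$ arithmetic progressions. We also use, twice, an elementary fact in the opposite direction: a polynomial that is monic in one variable is irreducible if it becomes irreducible when some of the other variables are specialized.

\begin{Proposition}\label{prop: curve}
There exist an irreducible $F\in\Q[x,y]$, monic of degree $d$ in $y$, and distinct monic irreducibles $p_1,\dots,p_r\in\Q[x]$, with product $p$, such that:
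\begin{enumerate}[{\rm (a)}]
\item $\gcd(\deg p_1,\dots,\deg p_r)=G(C)$;
\item $F(x,0)$ is divisible by $p^d$, and $F_y(x,0)$ is coprime to $p$;
\item if $\alpha,\beta$ are algebraic and $F(\alpha,\beta)=0\neq F_y(\alpha,\beta)$, then $\Q(\alpha,\beta)\in\mathcal F(C)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Choose pairwise non-conjugate non-singular points $P_1,\dots,P_r$ of $C$ whose degrees have greatest common divisor $G(C)$, and let $S$ be the set of all their conjugates. After a general rational linear change of coordinates and a scaling, $C$ has an irreducible affine equation $f(x,y,\mathbf z)=0$, with $\mathbf z=(z_1,\dots,z_{m-3})$, such that
\begin{itemize}
\item $f$ is monic of degree $d$ in $y$, and $S$ lies in this affine chart;
\item $f_y$ does not vanish at any point of $S$, and $x$ takes distinct values on $S$.
\end{itemize}
(Each requirement excludes only a proper closed subset of ${\rm GL}_m$.) Let $p_i$ be the minimal polynomial of $\xi_i:=x(P_i)$. As $x$ separates $S$, the $p_i$ are distinct and $\Q(\xi_i)=\Q(P_i)$, which gives (a). The Chinese Remainder Theorem provides $u\in\Q[x]$ and $\bv\in\Q[x]^{m-3}$ with $P_i=(\xi_i,u(\xi_i),\bv(\xi_i))$ for every $i$.

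For indeterminates $\ba=(a_1,\dots,a_{m-3})$, the polynomial $f(x,y,\bv+p\ba)$ is irreducible: it is monic in $y$, and over $\Q(x)$ it differs from $f$ by an invertible affine change of variables. By Lemma \ref{lem: HIT}, some integer values of $x$ and $\ba$ leave it irreducible in $y$. Replacing $\bv$ by $\bv+p\ba$ for this $\ba$, we may therefore assume that $F_0(x,y):=f(x,y,\bv(x))$ is irreducible.

Modulo $p$, the polynomial $u$ is a root of $F_0(x,\cdot)$ at which the derivative is invertible. By Hensel's lemma we can alter $u$ by a multiple of $p$ so that $p^d$ divides $F_0(x,u)$. Then $F(x,y):=F_0(x,y+u(x))$ satisfies (b). In (c), the point $(\alpha,\beta+u(\alpha),\bv(\alpha))$ lies on $C$, has $f_y\neq0$, and generates $\Q(\alpha,\beta)$.
\end{proof}

\section{Creating points of degree $D$}\label{sec: points}

Fix an integer $w>\deg_xF$, and give $x^iy^j$ the \emph{weight} $i+wj$. The weight of a polynomial is the largest weight of its monomials. Then $F-y^d$ has smaller weight than $y^d$, and the usual bound for the roots of a monic polynomial gives
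\begin{equation}\label{eq: roots}
|\beta|\ll_F\max(1,|\alpha|)^w\qquad\text{whenever }\alpha,\beta\in\C\text{ and }F(\alpha,\beta)=0.
\end{equation}

Let $D$ be a multiple of $G(C)$. By Proposition \ref{prop: curve}(a) there are $e_1,\dots,e_r\in\{1,\dots,d\}$ with $\sum_ie_i\deg p_i\equiv-D\pmod d$. Put
\[
g:=\prod_ip_i^{e_i},\qquad b:=\deg g,\qquad n:=\frac{D+b}d .
\]
Then $g$ divides $F(x,0)$ and is coprime to $F_y(x,0)$, and $b\leq d\deg p$ is bounded independently of $D$. We take $D$ so large that $n>\max(b,wd)$ and that $D$ exceeds the degree of the non-zero polynomial $\disc_yF\in\Q[x]$. In particular $D>b$, after enlarging $D$ if necessary.

Let $h_1=g,h_2,\dots,h_N$ be the linearly independent polynomials
\[
x^ig\quad(0\leq i<n-b)\qquad\text{and}\qquad x^iy^j\quad(1\leq j<d,\ 0\leq i<n-wj).
\]
Each $h_\ell$ has weight $k_\ell<n$. Define
\[
s_\ba(x,y):=x^{n-b}g+a_1h_1+\cdots+a_Nh_N,
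\]
so that $s_\ba-x^n$ has weight less than $n$. We eliminate $y$ by means of the norm
\[
\Nm(h):=h(x,y_1)\cdots h(x,y_d),
\]
where $y_1,\dots,y_d$ are the roots of $F(x,\cdot)$. Equivalently, $\Nm(h)$ is the determinant of multiplication by $h$ modulo $F$ in the basis $1,y,\dots,y^{d-1}$.

\begin{Lemma}\label{lem: norm}\leavevmode
\begin{enumerate}[{\rm (a)}]
\item If $h\neq0$ is a rational linear combination of the $h_\ell$, then $\Nm(h)/g$ is a non-zero polynomial of degree less than $D$.
\item $\Phi_\ba(x):=\Nm(s_\ba)/g$ is an irreducible element of $\Q[\ba,x]$, monic of degree $D$ in $x$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The polynomials $F$, $h$ and $s_\ba$ all lie in the ideal $(g,y)$. Hence so do the remainders of $y^jh$ and $y^js_\ba$ on division by $F$, which means that their coefficients of $y^0$ are divisible by $g$. So $g$ divides a row of each determinant, and thus divides both norms.

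By \eqref{eq: roots}, as $|x|\to\infty$ with $\ba$ fixed we have
\[
h(x,y_k)=O(|x|^{n-1})\qquad\text{and}\qquad s_\ba(x,y_k)=x^n+O(|x|^{n-1}).
\]
Therefore $\Nm(h)$ has degree less than $dn=D+b$, while $\Nm(s_\ba)$ is monic of degree $dn$. Moreover $\Nm(h)\neq0$, since $F$ is irreducible and $\deg_yh<d$.

It remains to show that $\Phi_\ba$ is irreducible. If $d=1$ it is the generic monic polynomial of degree $D$. If $d\geq2$ we specialize $a_2,\dots,a_N$ so that $s_\ba=gZ-y$, where $Z=x^{n-b}+a_1$. Then $\Phi_\ba$ becomes $F(x,gZ)/g$. As a polynomial in $Z$ this is irreducible over $\Q(x)$, and the coefficients of $Z$ and $Z^d$ are the coprime polynomials $F_y(x,0)$ and $g^{d-1}$. By Gauss's lemma it is irreducible in $\Q[x,Z]=\Q[x,a_1]$, and the claim follows.
\end{proof}

Call $\ba\in\Z^N$ \emph{good} if $\Phi_\ba(x)$ is irreducible in $\Q[x]$. For each good $\ba$ choose a root $\alpha\in\C$ of $\Phi_\ba$. Since $\Nm(s_\ba)$ vanishes at $\alpha$, we can also choose $\beta\in\C$ with
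\begin{equation}\label{eq: system}
F(\alpha,\beta)=s_\ba(\alpha,\beta)=0 .
\end{equation}

\begin{Lemma}\label{lem: points}
Let $\ba$ be good and put $K=\Q(\alpha,\beta)$.
\begin{enumerate}[{\rm (a)}]
\item The numbers $\alpha^i\beta^j$ with $0\leq i<n$ and $0\leq j<d$ span $K$ over $\Q$.
\item $K=\Q(\alpha)$ has degree $D$ and belongs to $\mathcal F(C)$.
\item The pair $(\alpha,\beta)$ determines $\ba$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) The equations \eqref{eq: system} express each of $\beta^d$ and $\alpha^n$ in terms of monomials of smaller weight. The claim follows by induction on the weight.

(b) The degree of $K$ is a multiple of $[\Q(\alpha):\Q]=D$, and by (a) it is at most $dn=D+b<2D$. So it equals $D$. As $\alpha$ has degree $D$, it is not a root of $\disc_yF$. Hence $F_y(\alpha,\beta)\neq0$, and Proposition \ref{prop: curve}(c) applies.

(c) Suppose that $\ba'\neq\ba$ gives the same pair. Then $h=s_\ba-s_{\ba'}$ vanishes at $(\alpha,\beta)$, and $g(\alpha)\neq 0$ since $b<D$. Thus $\alpha$ is a root of $\Nm(h)/g$, contradicting Lemma \ref{lem: norm}(a).
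\end{proof}

\section{Counting the fields}\label{sec: fields}

\begin{proof}[Proof of Theorem \ref{thm: count}]
The constants in $\ll$ and $\gg$ may depend on $C$ and $D$, and those in $O(\cdot)$ only on $C$. Let $T$ be large, and consider the good $\ba$ with $|a_\ell|\leq T^{n-k_\ell}$ for all $\ell$. By Lemmas \ref{lem: HIT} and \ref{lem: norm}(b) there are $\gg T^A$ of them, where
\[
A:=\sum_{\ell=1}^N(n-k_\ell)=\binom{n-b+1}2+\sum_{j=1}^{d-1}\binom{n-wj+1}2=\frac{dn^2}2+O(n).
\]

\emph{The points are small.} Let $\rho=\max(T,|\alpha|)$. By \eqref{eq: roots} we have
\[
a_\ell h_\ell(\alpha,\beta)\ll T^{n-k_\ell}\rho^{k_\ell}\leq T\rho^{n-1},
\]
so the equation $s_\ba(\alpha,\beta)=0$ gives $|\alpha|^n\ll T\rho^{n-1}$. Therefore
\begin{equation}\label{eq: size}
|\alpha|\ll T\qquad\text{and}\qquad|\beta|\ll T^w.
\end{equation}
The same holds for every conjugate of $(\alpha,\beta)$, since it too satisfies \eqref{eq: system}. Also, $\Phi_\ba$ is monic in $x$, $F$ is monic in $y$, and their coefficients have denominators bounded independently of $\ba$. So there is an integer $q\geq1$, independent of $\ba$, for which $q\alpha$ and $q\beta$ are algebraic integers.

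\emph{The discriminants are small.} By Lemma \ref{lem: points}(a), some $D$ of the algebraic integers $(q\alpha)^i(q\beta)^j$ with $i<n$ and $j<d$ form a basis of $K$ over $\Q$. The discriminant of this basis is a non-zero integer multiple of $\disc K$. It is the square of the determinant of the conjugates of the basis elements, and by \eqref{eq: size} the column belonging to $(i,j)$ has entries $\ll T^{i+wj}$. Hence
\[
|\disc K|\ll T^{2B},\qquad\text{where }B:=\sum_{i=0}^{n-1}\sum_{j=0}^{d-1}(i+wj)=\frac{dn^2}2+O(n).
\]

\emph{No field occurs too often.} Embed a field $K$ of degree $D$ in $\R^{r_1}\times\C^{r_2}\cong\R^D$ in the usual way. Distinct integers of $K$ are at distance at least $1$, because their difference has a conjugate of absolute value at least $1$. So, uniformly in $K$, there are $\ll T^D$ integers of $K$ whose conjugates are all $\ll T$. This leaves $\ll T^D$ choices for $\alpha\in K$, each with at most $d$ choices for $\beta$. By Lemma \ref{lem: points}(c), each subfield of $\C$ therefore arises from $\ll T^D$ of our vectors $\ba$. So does each isomorphism class, which consists of at most $D$ subfields.

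We have produced $\gg T^{A-D}$ fields of degree $D$ in $\mathcal F(C)$, all with $|\disc K|\ll T^{2B}$. Taking $T$ to be a small constant times $X^{1/(2B)}$ gives $N_{C,D}(X)\gg X^{(A-D)/(2B)}$. Since $D=dn+O(1)$,
\[
\frac{A-D}{2B}=\frac12+O\Big(\frac1D\Big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: degrees}]
Every element of $D(C)^{\rm inf}$ is a multiple of $G(C)$ by definition. Every sufficiently large multiple lies in $D(C)^{\rm inf}$ by Theorem \ref{thm: count}.
\end{proof}

\section{An upper bound on $\Exp(C)$}\label{sec: Exp}

This section serves only to compare Theorem \ref{thm: count} with the refined exponent of \cite[section 2]{BG}. We return to the original form $f(x_1,\dots,x_m)$. For $\be\in\R_{\geq0}^m$, let $\mu(\be)$ be the maximum of $\be\cdot\mathbf i$ over the exponent vectors $\mathbf i$ of the monomials of $f$, or equivalently over the corners of its Newton polytope.

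Given a non-empty $J\subset\{1,\dots,m\}$, substitute fixed polynomials in $\Z[t]$ for the $x_j$ with $j\notin J$, so as to obtain an irreducible polynomial $f_J$ in $t$ and $(x_j)_{j\in J}$ that involves at least one $x_j$.\footnote{In \cite[section 2.2]{BG} the polynomial $f_J$ is treated as irreducible throughout, and we make this part of the definition.} Consider the tuples $(x_j(t))_{j\in J}$ of integer polynomials with prescribed leading coefficients, degrees at most $k$, and coefficients at most $T$ in absolute value. The \emph{reasonable image hypothesis} for $f_J$ says that $f_J$ takes any one irreducible value at $\ll T^{o(k)}$ of these tuples. Then
\[
\Exp(C):=\max\frac{\be\cdot\br}{\mu(\be)\mu(\br)},
\]
where the maximum is over the $J$ for which some $f_J$ satisfies this hypothesis, and over non-zero $\be,\br\in\R^m_{\geq0}$ with $\be$ supported on $J$.

The next proof is a weighted version of the pigeonhole argument by which \cite[section 2.1]{BG} shows that the hypothesis fails for $f$ when $m>d^2$.

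\begin{Lemma}\label{lem: Exp}
We have $\Exp(C)\leq1$.
\end{Lemma}

\begin{proof}
We must show that $\be\cdot\br\leq\mu(\be)\mu(\br)$. Setting the coordinates of $\br$ outside $J$ to zero preserves the left side and does not increase the right side. By homogeneity and continuity we may then assume that $0<e_j,r_j\leq1$ for all $j\in J$. For a large integer $k$ put $d_j=\lceil kr_j\rceil$ and
\[
x_j(t)=t^{d_j}+\sum_{i<d_j}a_{j,i}t^i\qquad(j\in J).
\]
The substitution $a_{j,0}\mapsto x_j(t)$ is an automorphism of $\Q[\ba,t]$, so $f_J(\mathbf x(t))$ is irreducible in this ring. It involves $t$, because its derivative with respect to $a_{j,1}$ is $t$ times its derivative with respect to $a_{j,0}$, and the latter is non-zero for some $j$.

By Lemma \ref{lem: HIT}, $\gg T^{k\,\be\cdot\br}$ integer vectors with $|a_{j,i}|\leq T^{e_j}$ give irreducible values. These values have degree at most $k\mu(\br)+O(1)$ and integer coefficients $\ll T^{\mu(\be)}$, so there are $\ll T^{k\mu(\be)\mu(\br)+O(1)}$ of them. Letting $T\to\infty$, the hypothesis forces $k\,\be\cdot\br\leq k\mu(\be)\mu(\br)+o(k)$. Now divide by $k$ and let $k\to\infty$.
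\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: BG}]
Take $D>c/\epsilon$ in Theorem \ref{thm: count}, and note that $1/d^2\leq1$ and $\Exp(C)\leq1$.
\end{proof}

\end{document}
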